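\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\cd}{\!\cdot\!}

\begin{document}

\title{Steady Flow in Self-Gravitating Fluids:\\ Exact Thermodynamics, Regular Stars and Sharp Mass Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The self-gravitating fluid with steady flow introduced by Yokoyama is given a thermodynamics that is exact in the flow velocity and needs no symmetry. For a given hydrostatic equation of state, exactly one covariant two-current fluid reproduces its energy-momentum tensor. The equation of state and the entropy current are found in closed form, and the local laws of thermodynamics hold for every observer and every change of state. Without dissipation, both the Tolman and the Klein relations follow along the flow, together with a global first law. With energy production and friction, the structure equations close into five equations obeying the second law. These are proved to have solutions with a regular centre, whose slow-flow expansion converges. Finally two sharp bounds on the mass-radius ratio are derived as functions of the maximal flow speed. They reduce to the bounds of Bondi and Buchdahl when the flow stops.
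\end{abstract}

\section{Introduction}

A star shines because energy released near its centre reaches the surface, at a rate that hardly changes for most of its life. The classic relativistic description of a stellar interior leaves this flow out. It consists of the Tolman-Oppenheimer-Volkoff (TOV) equation \cite{OV} and the conditions of Tolman \cite{Tolman} and Klein \cite{Klein}, by which the redshifted temperature and chemical potential are uniform.

Yokoyama \cite{Y1} added a steady radial current to this description. He derived three exact structure equations and proposed thermodynamic observables for them. The sequel \cite{Y2} expanded the system for slow flow and found the leading term of the coefficient with which the current enters the entropy current. Two problems remain. First, the chemical potential in these works is a radial integral, chosen to make the Gibbs-Duhem relation hold along one given solution. The first law is therefore not yet a statement about arbitrary changes of state. Second, the structure equations have more unknowns than equations, and no solution with a regular centre was constructed. A stellar model with energy production is named in \cite{Y1} as the final goal.

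The tool used here is the two-current formalism of Carter \cite{Carter,CK}. It is known to contain Eckart's theory and its causal extensions \cite{Carter,LA}, and its stability conditions were found by Gavassino \cite{Gav}. Kim \cite{Kim} applied it to steady heat conduction in a static spherical shell with conserved particle number, where the outflow of heat is balanced by an inflow of matter. The formalism and this balance are taken from those works. They do not treat the tensor of \cite{Y1,Y2}, in which the particle current itself forms the cross term with the fluid velocity.

Four results are obtained below. Result I determines the thermodynamics of that tensor uniquely, on any spacetime and to all orders in the flow. Result II derives the equilibrium conditions and a global first law. Result III closes the structure equations and constructs regular stars with energy production. Result IV bounds the mass of the regular solutions sharply, whatever the equation of state.

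\section{Self-gravitating fluid with steady flow}

In $d\ge3$ dimensions, consider the energy-momentum tensor
\begin{equation}
T^{\lambda\nu}=(\mathring\rho+\mathring p)u^\lambda u^\nu+\mathring p\,g^{\lambda\nu}+\chi\,(j^\lambda u^\nu+u^\lambda j^\nu),
\label{T}
\end{equation}
where $u$ is the unit fluid velocity and $j$ is the particle current, which is not parallel to $u$ when there is flow. The choice $\chi=1$ is that of \cite{Y1}. A scalar coupling $\chi$ was allowed in \cite{Y2}. The line element used there is $-e^Adt^2+e^B(dr+Cdt)^2+r^2\tilde g_{ij}dx^idx^j$, where $A,B,C$ depend on $r$, and $\tilde g$ is an Einstein metric of volume $\tilde V$ with Ricci tensor $(d-3)\tilde g$.

Which of these variables are physical? Put $e^{2\phi}=e^A-e^BC^2>0$, $h=e^{-B}-e^{-A}C^2$ and $d\tau=dt-e^{B-2\phi}C\,dr$. The line element becomes
\begin{equation}
-e^{2\phi}d\tau^2+\frac{dr^2}{h}+r^2\tilde g_{ij}dx^idx^j,
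\qquad h=:1-\frac{2\kappa^2U}{(d-2)\tilde Vr^{d-3}} .
\end{equation}
Thus the geometry is static and $C$ only labels the time slicing. In particular $j^t=j^\tau+e^{B-2\phi}Cj^r$, from which the chemical potential of \cite{Y1} is built, depends on the slicing.

Let $e_0,e_1$ be the static orthonormal frame, and let $\rho$ and $p$ be the energy density and radial pressure in it. With a prime denoting $d/dr$, the Einstein equation is equivalent to $T^r{}_\tau=0$ and
\begin{gather}
U'=\tilde Vr^{d-2}\rho,\qquad
\phi'=\frac{\kappa^2\,[(d-3)U+\tilde Vr^{d-1}p]}{(d-2)\tilde Vr^{d-2}h},
\label{Uphi}\\
p'=-(\rho+p)\phi'+\frac{d-2}{r}(\mathring p-p).
\label{TOV}
\end{gather}
These are the structure equations of \cite{Y1}, and they have the form familiar for anisotropic spheres \cite{BL}.

Write $u=\cosh\eta\,e_0+\sinh\eta\,e_1$. By \eqref{T}, the tensor $T-\mathring pg$ vanishes when both of its indices are contracted with $\sinh\eta\,e_0+\cosh\eta\,e_1$. This gives
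\begin{equation}
\mathring p-p=(\rho+p)\sinh^2\eta .
\label{aniso}
\end{equation}
Conversely, any $\rho,p,\mathring p,\eta$ obeying \eqref{aniso} come from \eqref{T}: take $\mathring\rho+\mathring p=\rho+p$ and $\chi j=-(\rho+p)\sinh\eta\,e_1$. The Einstein equation thus leaves the flow profile free, and thermodynamics has to fix it.

\section{Local thermodynamics and closed structure equations}

The laws of thermodynamics should hold for every observer and every variation of the state. The following standard postulate \cite{Carter,CK,Gav} ensures this. A state of a \emph{two-current fluid} is a pair of covectors $\pi,\Theta$, conjugate to $j$ and to the entropy current $s$. The equation of state is a function $\Psi$ of $\pi\cd\pi$, $\pi\cd\Theta$ and $\Theta\cd\Theta$, and
\begin{equation}
d\Psi=-j^\lambda d\pi_\lambda-s^\lambda d\Theta_\lambda,\qquad
T^\lambda{}_\nu=\Psi\delta^\lambda_\nu+j^\lambda\pi_\nu+s^\lambda\Theta_\nu .
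\label{Carter}
\end{equation}
An observer with velocity $e_0$ measures $\hat T=-e_0\cd\Theta$, $\hat\mu=-e_0\cd\pi$, $\hat n=-e_0\cd j$ and $\hat s=-e_0\cd s$. With arrows for spatial parts, \eqref{Carter} gives the Euler relation and the first law
\begin{equation}
\rho+\Psi=\hat T\hat s+\hat\mu\hat n,\qquad
d\rho=\hat T\,d\hat s+\hat\mu\,d\hat n+\vec\jmath\cdot d\vec\pi+\vec s\cdot d\vec\Theta .
\label{laws}
\end{equation}
On the hydrostatic states $\pi=\mu u$, $\Theta=Tu$, the function $\Psi$ is the ordinary pressure $P(T,\mu)$. Write $n=P_\mu$, $s_0=P_T$ and $w=Ts_0+\mu n$, where the subscripts $T,\mu,z$ denote partial derivatives.

\subsection{Equation of state and entropy current}

Is there a function $\Psi$ whose tensor is exactly \eqref{T}, and how many are there? Let $\chi(T,\mu)$ be smooth and nonzero. The key step is to parametrize the states as
\begin{equation}
\Theta=Tu+\theta,\qquad \pi=\mu u+a\theta=\chi u+a\Theta,\qquad a:=\frac{\mu-\chi}{T},
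\label{param}
\end{equation}
where $u$ is a unit future timelike vector and $u\cd\theta=0$. Put $z=\theta\cd\theta$. At $\theta=0$ the map $(\delta u,\delta\theta)\mapsto(T\delta u+\delta\theta,\ \mu\delta u+a\delta\theta)$ is invertible, since $\mu-aT=\chi\ne0$. Hence $(T,\mu,u,\theta)$ are coordinates near the hydrostatic states. The three invariants are $-T^2+z$, $-\mu T+az$ and $-\mu^2+a^2z$, and their Jacobian with respect to $(T,\mu,z)$ at $z=0$ is $2\chi^2$. So a general equation of state is a general function $\Psi=F(T,\mu,z)$ with $F(T,\mu,0)=P$.

Both currents lie in the plane of $\pi$ and $\Theta$, so one can write $j=n_uu+f\theta$ and $s+aj=\sigma u+c\,\Theta$. Insert \eqref{param} into \eqref{Carter} and use $u\cd du=0$ and $u\cd d\theta=-\theta\cd du$. This yields
\[
d\Psi=n_u\,d\mu+(\sigma+cT-an_u)\,dT-fz\,da-\tfrac12c\,dz+(\sigma-\chi f)\,\theta\cd du .
\]
Comparison with $dF$ gives $f=\sigma/\chi$ and
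\begin{equation}
c=-2F_z,\qquad n_u=F_\mu+\frac{\sigma z}{\chi}a_\mu,\qquad
\sigma=\frac{F_T+aF_\mu-cT}{1-z\,(a_T+aa_\mu)/\chi}.
\label{coeff}
\end{equation}
Now $j^\lambda\pi^\nu+s^\lambda\Theta^\nu=\chi j^\lambda u^\nu+(\sigma u^\lambda+c\Theta^\lambda)\Theta^\nu$ and $\sigma\Theta=(\sigma T-\chi n_u)u+\chi j$. Every two-current fluid therefore has the tensor
\begin{equation}
T^{\lambda\nu}=(\sigma T-\chi n_u)u^\lambda u^\nu+\Psi g^{\lambda\nu}
+\chi(j^\lambda u^\nu+u^\lambda j^\nu)+c\,\Theta^\lambda\Theta^\nu .
\label{general}
\end{equation}
If $F$ is independent of $z$, this is \eqref{T}. If moreover $\sigma_0:=s_0+an\ne0$, then $j$ is not parallel to $u$ for $\theta\ne0$.

For the converse, suppose a two-current fluid has the tensor \eqref{T} with some velocity $\tilde u$. Assume that $\tilde u$ depends continuously on the state, lies in the plane of $\pi$ and $\Theta$, and is not parallel to $j$ on a dense set of states. The coupling $\chi$ is evaluated at $\tilde T=-\tilde u\cd\Theta$ and $\tilde\mu=-\tilde u\cd\pi$.

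Contracting \eqref{T} and \eqref{Carter} with a vector orthogonal to the plane gives $\mathring p=\Psi$. Contracting them with a vector $e$ in the plane orthogonal to $\tilde u$ gives
\[
(e\cd j)\,\pi+(e\cd s)\,\Theta=\chi\,(e\cd j)\,\tilde u .
\]
Where $e\cd j\ne0$, this says $\pi=\chi\tilde u+\tilde a\Theta$, and contraction with $\tilde u$ shows $\tilde a=a(\tilde T,\tilde\mu)$. Thus $\tilde u$ is the coordinate $u$ of \eqref{param}. Comparing \eqref{T} with \eqref{general} then forces $c\,\Theta^\lambda\Theta^\nu\propto u^\lambda u^\nu$. Hence $c=0$ on a dense set, and $F_z=0$ by continuity. This proves the following.

\medskip\noindent\textbf{Result I.} \emph{Let $P(T,\mu)$ and $\chi(T,\mu)$ be given, with $\chi\ne0$ and $\sigma_0\neq0$. Near the hydrostatic states, and under the above conditions on the velocity, exactly one two-current fluid with hydrostatic pressure $P$ has the tensor \eqref{T}. It is given by $\mathring p=\Psi=P(T,\mu)$ and $\mathring\rho+\mathring p=\sigma T-\chi n_u$. Its entropy current is}
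\begin{equation}
s^\lambda=\sigma u^\lambda-\frac{\mu-\chi}{T}\,j^\lambda,\qquad
\sigma=\frac{s_0+an}{1-z\,(a_T+aa_\mu)/\chi}.
\label{entropy}
\end{equation}

No symmetry and no expansion were used. For $\chi=1$ the restriction to a neighbourhood of the hydrostatic states can also be dropped. If $\Theta$ is future timelike, the line $\pi-a\Theta$ meets the future unit hyperboloid exactly once, so that
\[
T=\sqrt{(\pi\cd\Theta)^2-(\Theta\cd\Theta)(1+\pi\cd\pi)},\qquad
a=\frac{\pi\cd\Theta+T}{\Theta\cd\Theta},\qquad \mu=1+aT .
\]
In this case $a_T+aa_\mu=0$, and $Ts^\lambda=(w-n)u^\lambda-(\mu-1)j^\lambda$. For $\chi\propto T$, the leading-order coupling of \cite{Y2}, the denominator in \eqref{entropy} is $1+z/T^2$.

The current \eqref{entropy} is a combination of $u$ and $j$, as posited in \cite{Y2}, now with exact local coefficients. It is not fixed by the matching condition of that paper. The covariant Euler relation \eqref{laws} contains $\mathring p$, whereas the one in \cite{Y1,Y2} contains $p$.

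One more quantity is needed later. To first order around a hydrostatic state, $(\vec\jmath,\vec s)$ is obtained from $(\vec\pi,\vec\Theta)$ by a symmetric $2\times2$ matrix. By \eqref{general} its quadratic form is $w\vec u^{\,2}+2\sigma_0\vec u\cdot\vec\theta+c\,\vec\theta^{\,2}$, so its determinant is $D/\chi^2$ with
\begin{equation}
D=wc-\sigma_0^2 .
\label{D}
\end{equation}
For the tensor \eqref{T} one has $D=-\sigma_0^2\ne0$. The rest of this section applies to any $F$, so it covers both \eqref{T} and its extension \eqref{general}.

\subsection{Tolman and Klein relations and the global first law}

Put $\Gamma=\nabla\cd j$, $\Sigma=\nabla\cd s$ and $(d\pi)_{\lambda\nu}=\partial_\lambda\pi_\nu-\partial_\nu\pi_\lambda$. By \eqref{Carter}, the equation $\nabla_\lambda T^\lambda{}_\nu=0$ reads
\begin{equation}
j^\lambda(d\pi)_{\lambda\nu}+s^\lambda(d\Theta)_{\lambda\nu}+\Gamma\pi_\nu+\Sigma\Theta_\nu=0 .
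\label{force}
\end{equation}
Consider a time-independent flow in any static solution of the Einstein equation, with $g_{\tau\tau}=-e^{2\phi}$ and no spatial symmetry. From now on hats refer to the static observers. Define $T_\circ=-\Theta_\tau=e^\phi\hat T$, $\mu_\circ=-\pi_\tau=e^\phi\hat\mu$ and $\alpha=\mu_\circ/T_\circ$. With $i,k$ running over all spatial directions, staticity requires $T^i{}_\tau=0$, which means
\begin{equation}
s^i=-\alpha j^i,\qquad\text{and hence}\qquad \Sigma=-\alpha\Gamma-j^i\partial_i\alpha .
\label{flux}
\end{equation}
The spatial part of \eqref{force} becomes
\begin{equation}
j^\tau\partial_i\mu_\circ+s^\tau\partial_iT_\circ+j^k\big[(d\pi)_{ki}-\alpha(d\Theta)_{ki}\big]+\Gamma\pi_i+\Sigma\Theta_i=0 .
\label{spatial}
\end{equation}
Suppose $\Gamma=\Sigma=0$. Then \eqref{flux} gives $j^i\partial_i\alpha=0$. Contracting \eqref{spatial} with $j^i$ removes the bracket and leaves $(\alpha j^\tau+s^\tau)\,j^i\partial_iT_\circ=0$. By \eqref{laws} the prefactor is $(\rho+\Psi)/T_\circ$.

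Now specialize to a spherical shell $r_1\le r\le r_2$, and let the subscript $1$ on a vector denote its $e_1$ component. The particle flux
\begin{equation}
I=\tilde Vr^{d-2}e^\phi j_1
\end{equation}
is constant. Put $K=e^\phi/\sqrt h$. Equations \eqref{Uphi} give $K'/K=\kappa^2r(\rho+p)/[(d-2)h]$. The difference between two neighbouring solutions therefore obeys
\[
(K\delta U)'=\tilde Vr^{d-2}K\big[\delta\rho+(\rho+p)\,\delta\log h^{-1/2}\big].
\]
Use \eqref{laws} for $\delta\rho$, together with $\rho+p=\hat T\hat s+\hat\mu\hat n+j_1\pi_1+s_1\Theta_1$. The bracket becomes
\[
\sqrt h\,\big[\hat T\,\delta(\hat s/\sqrt h)+\hat\mu\,\delta(\hat n/\sqrt h)+j_1\delta\pi_r+s_1\delta\Theta_r\big].
\]
Integrating over the shell gives the following.

\medskip\noindent\textbf{Result II.} \emph{In a static spacetime, let $j$ and $s$ be conserved and $\rho+\Psi\ne0$. Then $e^\phi\hat T$ and $e^\phi\hat\mu$ are constant along every flow line of $\vec\jmath$. For a spherical shell with $I\ne0$, total entropy $S$ and particle number $N$,}
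\begin{equation}
\big[K\delta U\big]_{r_1}^{r_2}=T_\circ\delta S+\mu_\circ\delta N+I\,\delta\!\int\!\pi_r\,dr-\alpha I\,\delta\!\int\!\Theta_r\,dr .
\label{first}
\end{equation}

Thus the Tolman relation adopted in \cite{Y1} is a consequence of the conservation laws. The Klein relation also survives, in contrast with \cite{Y1,Y2}. There the Gibbs-Duhem relation lacks the work terms of \eqref{laws}, and the anisotropy is absorbed into $\mu/T$. Equation \eqref{first} extends the entropy principle for static spheres \cite{SWZ} by two terms of the kind known from superfluids \cite{GA}.

Finally, \eqref{param} gives $\hat\mu=\chi\cosh\eta+a\hat T$. The coefficient of $j$ in \eqref{entropy} is therefore exactly $\chi\cosh\eta/\hat T-\alpha$. It vanishes in the hydrostatic limit precisely when $\chi=\alpha T$ there, which recovers the proportionality $\chi\propto T$ of \cite{Y2}.

\subsection{Stars with energy production}

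A conserved radial flux cannot reach a regular centre. How can the flow start there in accord with the second law? Let the particles be a fuel that is consumed, and let the two currents exert friction on each other. Following the usual prescription \cite{Carter,LA}, take
\begin{equation}
\Gamma=\gamma\,s\cd\pi,\qquad
j^\lambda(d\pi)_{\lambda\nu}=\mathcal R\,\big[(j\cd s)j_\nu-(j\cd j)s_\nu\big],
\label{rates}
\end{equation}
with coefficients $\gamma(T,\mu)\ge0$ and $\mathcal R(T,\mu)\ge0$. Contracting \eqref{force} with $s^\nu$ gives
\begin{equation}
-(s\cd\Theta)\,\Sigma=\gamma\,(s\cd\pi)^2+\mathcal R\,\big[(j\cd s)^2-(j\cd j)(s\cd s)\big].
\label{second}
\end{equation}
Hence $\Sigma\ge0$ whenever $s$ and $\Theta$ are future timelike.

In spherical symmetry, both components of the friction law reduce to $\mu_\circ'=K\mathcal R(\hat ns_1-\hat sj_1)$, in which $s_1=-\alpha j_1$. Eliminating $\Sigma$ between \eqref{flux} and \eqref{spatial} gives $T_\circ'$. One obtains
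\begin{equation}
\begin{gathered}
I'=\tilde Vr^{d-2}K\Gamma,\qquad
\mu_\circ'=-K\mathcal R\,\frac{\rho+\Psi}{\hat T}\,j_1,\\
(s\cd\Theta)\,T_\circ'=-(j\cd\Theta)\,\mu_\circ'+K\Gamma\,(\hat T\pi_1-\hat\mu\Theta_1).
\end{gathered}
\label{closed}
\end{equation}

Together with \eqref{Uphi}, these are five equations for $U,\phi,I,\mu_\circ,T_\circ$, and they are closed. Indeed, the unknowns determine $\hat T$, $\hat\mu$, $j_1$ and $s_1=-\alpha j_1$. If $D\ne0$, the implicit function theorem then determines $\pi_1$ and $\Theta_1$ as odd functions of $j_1$ near $j_1=0$, and with them the whole state.

Conversely, a solution of the five equations has $T^r{}_\tau=0$ by construction. It also satisfies the radial part of \eqref{force}, which is \eqref{TOV} with $\mathring p=\Psi$. It therefore solves the full Einstein equation. The system is singular at $r=0$, and this point is treated in appendix \ref{centre}.

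\medskip\noindent\textbf{Result III.} \emph{Let $F,\chi,\mathcal R$ and $\gamma_1>0$ be real analytic, and put $\gamma=\epsilon\gamma_1$. Call a hydrostatic state admissible if $T,\mu,s_0,n>0$ and $\chi D\ne0$.}
\begin{itemize}
\item[(a)] \emph{For every admissible central state and every $\epsilon$, equations \eqref{Uphi} and \eqref{closed} have a unique regular solution near $r=0$ with $\phi(0)=0$.}
\item[(b)] \emph{Suppose the solution for $\epsilon=0$, which is the TOV star, is admissible with $h>0$ on $[0,r_*]$. Then for small $|\epsilon|$ the solution exists on $[0,r_*]$ and is a convergent power series in $\epsilon$.}
\item[(c)] \emph{For small $\epsilon>0$ it has $\Sigma>0$, and $I<0$ for $r>0$.}
\end{itemize}

Part (c) follows from \eqref{second} and \eqref{closed}, because $s\cd\pi=-s_0\mu<0$ on admissible states. Fuel flows inwards, and heat flows outwards with luminosity $L=-\mu_\circ I>0$, which is $T_\circ$ times the entropy flux. Since $I=O(\epsilon)$, equations \eqref{closed} give
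\begin{equation}
T_\circ'=-\frac{\mathcal R\,n\,w}{s_0T\mu_\circ}\,\frac{L}{\tilde Vr^{d-2}\sqrt h}+O(\epsilon^2).
\end{equation}
This is the diffusive transport equation of stellar structure. It shows that the Tolman relation fails as soon as there is friction.

These stars are fed through their outer boundary, and this cannot be avoided. By \eqref{flux}, $(\alpha I)'=-\tilde Vr^{d-2}K\Sigma$. If $\Sigma\ge0$, $\alpha>0$ and $I(0)=I(r_*)=0$, then $I$ vanishes identically, whatever the rate laws. The same entropy argument is used in \cite{Lindblom} for stationary viscous stars.

\section{Mass-radius bounds}

By \eqref{aniso}, the flow raises the tangential pressure above the radial one. How much more mass can it support? The sharp bounds for isotropic pressure are due to Buchdahl \cite{Buchdahl} and Bondi \cite{Bondi}. Anisotropic bounds are known under other hypotheses on the pressures \cite{GM,And,KS}. The phase-plane method used here goes back to \cite{Bondi,KS}.

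Take $d\ge4$ and any solution of \eqref{Uphi}--\eqref{aniso} with a regular centre, $h>0$, $\rho+p\ge0$ and flow speed $|\tanh\eta|\le v<1$. Let a dot denote $r\,d/dr$, and put
\begin{gather*}
\ell=d-3,\qquad b=\frac{(d-2)v^2}{1-v^2},\qquad b(r)=(d-2)\sinh^2\eta\le b,\\
y=\sqrt h,\qquad k=y\dot\phi,\qquad Z=k+(\ell+b)y,\qquad Z_*=\ell+2b+2 .
\end{gather*}
For $(\tilde\rho,\tilde p)=2\kappa^2r^2(\rho,p)/(d-2)$, equations \eqref{Uphi} give
\begin{equation}
\tilde\rho+\tilde p=2y(k-\dot y),\qquad
\tilde p=2yk-\ell(1-y^2)=2yZ-(\ell+2b)y^2-\ell .
\label{ptilde}
\end{equation}
Equation \eqref{TOV} reads $\dot{\tilde p}=2\tilde p+(\tilde\rho+\tilde p)(b(r)-k/y)$. Inserting \eqref{ptilde} turns it into
\begin{equation}
\dot Z=G(Z,y)-(b-b(r))(k-\dot y)\le G(Z,y),\qquad
G:=\frac{k\,(Z_*y-Z)-\ell(1-y^2)}{y}.
\label{Z}
\end{equation}

Assume $U\ge0$, so that $y\le1$. At the centre $Z=\ell+b<Z_*$. Whenever $Z$ is close to $Z_*$ one has $k>0$, and then \eqref{Z} gives $\dot Z\le(k/y)(Z_*-Z)$. By Gronwall's inequality $Z$ never reaches $Z_*$. Wherever $p\ge0$, \eqref{ptilde} now gives $(\ell+2b)y^2-2Z_*y+\ell<0$. So $y$ exceeds the smaller root $y_1$ of this quadratic.

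This root can be approached. Take $y=1$ in a core, with $b(r)$ rising smoothly from $0$ to the constant value $b$. There $\dot k=(2+b(r))k-k^2$. With positive central pressure, $k\to2+b$ and $Z\to Z_*$ as the core is made large. Outside the core, let $y$ decrease smoothly to $y_1/2$ over an interval of length $\delta$ in $\log r$. Since $\dot Z=G$ is bounded there, $Z$ changes by $O(\delta)$. Hence $p$ first vanishes at a value of $y$ arbitrarily close to $y_1$, and $\rho,p\ge0$ up to that radius.

A stronger bound holds when the mean density decreases outwards. It is proved in appendix \ref{uniform} and stated as part (b).

\medskip\noindent\textbf{Result IV.} \emph{Under the above assumptions, let $p(r_*)\ge0$ and $X=1-h(r_*)>0$. In four dimensions $X=2GU(r_*)/r_*$.}
\begin{itemize}
\item[(a)] \emph{If $U\ge0$ on $[0,r_*]$, then}
\begin{equation}
\sqrt{1-X}>y_1=\frac{\ell}{Z_*+\sqrt{Z_*^2-\ell(\ell+2b)}} .
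\end{equation}
\item[(b)] \emph{If $U/r^{d-1}$ on $(0,r_*]$ is smallest at $r_*$, then $X<X_*$, where $X_*\in(0,1)$ is the unique root of}
\begin{equation}
\mathcal B(X):=X\sqrt{1-X}\int_0^1\frac{x^{1+b}\,dx}{(1-Xx^2)^{3/2}}=\frac2{d-1}.
\label{B}
\end{equation}
\end{itemize}
\emph{Both bounds are approached by regular solutions with $\rho,p\ge0$ and $p(r_*)=0$.}
\medskip

For $d=4$ and $v=0$, part (a) is Bondi's $X<12\sqrt2-16$ and part (b) is Buchdahl's $X<8/9$. For $d=4$ and $v^2=1/2$ one has $\mathcal B=(1-\sqrt{1-X})/(1+\sqrt{1-X})$, so that $X_*=24/25$.

\section{Discussion}

The tensor \eqref{T} contains more thermodynamic information than its structure equations show. Once the two-current postulate \eqref{Carter} is accepted, the form of the tensor extends the hydrostatic pressure uniquely to finite flow. This fixes the entropy current. Together with the rate laws \eqref{rates}, it also fixes the flow profile that the Einstein equation leaves free.

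The same analysis exposes a limitation of \eqref{T}. Since $D=-\sigma_0^2<0$, the matrix relating momenta to currents has a negative eigenvalue. By \cite{Gav} this makes homogeneous equilibrium linearly unstable, as in Eckart's theory. Equation \eqref{general} shows that the only possible remedy within two-current fluids is the term $c\,\Theta^\lambda\Theta^\nu$, with $c>\sigma_0^2/w$. Results II and III were proved for this case too, while Result IV concerns \eqref{T} alone. The stability of the stars themselves has not been studied here.

Result III reaches a prescribed radius only for weak burning, and the extremal solutions of Result IV are not claimed to obey \eqref{rates}. An isolated shining star must lose mass, so it lies outside any strictly steady model. Result I holds on time-dependent and rotating spacetimes as well, and it can serve as the starting point for those problems.

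\appendix

\section{Solution near the centre}
\label{centre}

This appendix proves parts (a) and (b) of Result III. For a perfect fluid the corresponding problem was solved in \cite{RS}.

Put $x=r^2$, $V=(\phi,T_\circ,\mu_\circ)$ and $W=(m,\iota)=(U,I)/(\tilde Vr^{d-1})$. A solution is called regular if $V$ and $W$ are continuous at $x=0$. One has $h=1-2\kappa^2xm/(d-2)$ and $j_1=r\iota e^{-\phi}$. By parity, the scalars of the fluid, as well as $\rho$ and $p$, are analytic functions of $(V,x\iota^2,\epsilon)$. The radial components are $r\iota$ times such functions. Since $s\cd\Theta\ne0$ at the centre, \eqref{Uphi} and \eqref{closed} are equivalent to
\[
V(x)=V(0)+\int_0^xH(x',V,W,\epsilon)\,dx',\qquad
W(x)=\int_0^1E(V,xm,x\iota^2,\epsilon)\big|_{x\to t^2x}\,t^{d-2}dt .
\]
Here $H$ and $E=(\rho,K\Gamma)$ are analytic.

Regard the right-hand sides as a map on bounded holomorphic functions of $|x|<\delta$, with $\epsilon$ in a bounded disc. Restrict $V$ to a small ball around $V(0)$, and $W$ to a ball of radius larger than $\sup|E|$. For small $\delta$ this set is mapped into itself.

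The first component has Lipschitz constant $O(\delta)$. The second has a fixed Lipschitz constant $M$ in $V$. Its Lipschitz constant in $W$ is $O(\delta)$, because $W$ enters only multiplied by $x$. The map is therefore a contraction in the norm $\|V\|+\|W\|/(2M)$, and its fixed point is analytic in $x$ and $\epsilon$. The same estimate for continuous functions on $[0,\delta]$ gives uniqueness. This proves (a).

For $\epsilon=0$ the solution has $I=0$ and constant $T_\circ,\mu_\circ$, so it is the TOV star. Away from $r=0$ the system is regular and analytic in a neighbourhood of this solution. Analytic dependence on initial data and parameters over a compact interval then proves (b).

\section{Stars of uniform density}
\label{uniform}

This appendix proves part (b) of Result IV and its sharpness. Set $r_*=1$.

The substitution $t^2=(1-X)/(1-Xx^2)$ gives $\mathcal B=\int_{\sqrt{1-X}}^1x^b\,dt$, with $x^2=[1-(1-X)/t^2]/X$. At fixed $t$, the quantity $x$ increases with $X$ and tends to $1$ as $X\to1$. So $\mathcal B$ increases strictly from $0$ to $1$, and $X_*$ is well defined.

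For $r_0\ge0$ put $\bar y^2=1-Xr^2$, $\omega=r^2/(r^2+r_0^2)$ and $g=(r^2+r_0^2)^{b/2}$. Define
\[
e^{\bar\phi}=\bar y\,Y,\qquad Y=J(0)+\int_0^r\frac{rg}{\bar y^3}\,dr,\qquad
J=\frac{(r^2+r_0^2)\,g}{\bar y\,[\,b+2+Xr_0^2-(b+1)Xr^2\,]}.
\]
This metric has the uniform density $\tilde\rho=(d-1)Xr^2$, and \eqref{ptilde} gives $\tilde\rho+\tilde p=2r^2g\,e^{-\bar\phi}$. Hence $(\rho+p)e^{\bar\phi}\propto g$, which is \eqref{TOV} with $b(r)=\dot g/g=b\omega$. The metric is thus an exact solution with steady flow, and it is regular when $r_0>0$.

Put $Q=(b+2)\omega+(1-\bar y^2)/\bar y^2$. Direct calculation gives $JQ=\dot Y$ and $\dot J/J\ge Q$. So $\dot J\ge\dot Y$, whence $Y\le J$ and $\dot Y/Y\ge Q$. This means
\begin{equation}
\dot{\bar\phi}\ge(b+2)\,\omega .
\label{phidot}
\end{equation}
In particular $\dot{\bar\phi}\ge b(r)$, so by \eqref{TOV} the pressure does not increase outwards.

Take first $r_0=0$, and call the corresponding function $\bar Z$. It obeys $\dot{\bar Z}=G(\bar Z,\bar y)$. By \eqref{phidot} it satisfies $\bar Z\ge Z_*\bar y$, and $\bar Z\to Z_*$ as $r\to0$. Consider any solution as in part (b) with the same $X$. The hypothesis on the mean density says $y\le\bar y$. For all such $y$,
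\[
\frac{\partial G}{\partial y}(\bar Z,y)=\frac{\bar Z^2+\ell}{y^2}-(\ell+b)Z_*+\ell>0,
\]
because $\bar Z^2/y^2\ge Z_*^2>(\ell+b)Z_*$. Therefore
\[
\dot Z-\dot{\bar Z}\le G(Z,y)-G(\bar Z,y)=A(r)\,(Z-\bar Z),
\]
with $A$ continuous on $(0,1]$. If $Z(1)\ge\bar Z(1)$, then $Z\ge\bar Z$ on all of $(0,1]$. This contradicts $Z(0)=\ell+b<Z_*$, so $Z(1)<\bar Z(1)$.

Since $y(1)=\bar y(1)$, equation \eqref{ptilde} shows that $\tilde p(1)$ is below its value for the comparison solution:
\[
0\le\tilde p(1)<X\Big[\frac{2}{\mathcal B(X)}-(d-1)\Big].
\]
This is the bound $X<X_*$.

The surface pressure of the uniform family is continuous in $(X,r_0)$, including at $r_0=0$, where it changes sign at $X_*$. For small $r_0>0$ it therefore vanishes at some $X(r_0)$, with $X(r_0)\to X_*$ as $r_0\to0$. These solutions are regular, their flow speed does not exceed $v$, and their pressure is non-negative by \eqref{phidot}. The bound is thus sharp.

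\end{document}
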